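\documentclass[12pt,reqno,oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\wC}{\widetilde{\mathcal{C}}}
\newcommand{\wH}{\widetilde{H}}
\newcommand{\wL}{\widetilde{L}}
\newcommand{\upi}{\underline{\pi}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Epi}{Epi}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\numberwithin{equation}{section}

\title{Symmetric products and small orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

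\begin{document}

\begin{abstract}
For a finite group $G$, Hausmann expressed the rational $G$-equivariant homotopy groups of the symmetric products of the sphere spectrum through the filtration of the subgroup lattice by index. We give a short and elementary proof of this theorem, including its global chain level form, by projecting fixed configurations to the orbit space.
\end{abstract}
\maketitle

\section{Introduction}

The $n$-th symmetric product $Sp^n(X)=X^{\times n}/\Sigma_n$ of a based space $X$ consists of the formal sums of at most $n$ points of $X$, where the basepoint counts as zero. Applied to spheres, it yields a sequence of spectra
\[ \mathbb{S}=Sp^1\to Sp^2\to \dots \to Sp^{\infty}\simeq H\Z, \]
whose colimit was identified by Dold and Thom \cite{DT58}. The torsion in this sequence is tied to the Steenrod algebra (Nakaoka \cite{Nak58}), the Whitehead conjecture (Kuhn \cite{Kuh82}) and partition complexes (Arone--Dwyer \cite{AD01}). Rationally, all of its maps are equivalences.

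This changes in the presence of a finite group $G$. Using representation spheres one obtains genuine $G$-spectra $Sp^n_G$, which lead from $\mathbb{S}_G$ to $H\underline{\Z}$ (dos Santos \cite{dS03}). Their zeroth homotopy groups were computed by Schwede \cite{Sch17}, and all of their rational homotopy groups by Hausmann \cite{Hau18}. To state his answer, let $L(G)$ be the nerve of the poset of subgroups of $G$, and let $L(G)_n$ be the simplicial subset of chains $H_0\leq \dots \leq H_m$ with $[H_m:H_0]\leq n$. The group $G$ acts on it by conjugation, and we write $(-)_G$ for coinvariants.

\begin{Theorem}[Hausmann] \label{thm:intro}
If $G$ is a finite group and $1\leq n\leq \infty$, then
\[ \pi_*^G(Sp^n_G)\otimes \Q\cong (H_*(L(G)_n,\Q))_G. \]
\end{Theorem}

The purpose of this paper is to give a short proof, based on the following observation. A $G$-fixed point of $Sp^n(X)$ is a sum of $G$-orbits, each of which has at most $n$ elements. If $X_{(n)}\subseteq X$ denotes the union of all such small orbits, then projection to the orbit space defines a map
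\[ p:Sp^n(X)^G\to Sp^n(X_{(n)}/G). \]
This map is a rational homology isomorphism in a stable range. It suffices to check this for a wedge of spheres permuted by $G$, and there $p$ induces a diagonal matrix whose entries are the sizes of the orbits. The lattice appears because $X_{(n)}$ is covered by the spaces $X^H$ with $[G:H]\leq n$. When $X$ is the sphere of $k$ copies of the regular representation, $X^G$ is a $k$-sphere, while all other $X^H$ are spheres of dimension at least $2k$ and so are negligible in the stable range.

\begin{Remark}
The proof in \cite{Hau18} maps the lattice \emph{into} the fixed points. To make that map respect the filtration, the lattice is thickened by configurations of intervals, and to make it natural, the functoriality of the target is twisted. The map is then shown to be rationally injective on subquotients. Surjectivity comes from a separate computation of $Sp^n/Sp^{n-1}$, through a model of Schwede \cite{Sch17}, an equivariant form of a theorem of Arone--Dwyer \cite{AD01}, and results of Arone and Brantner \cite{AB21} on fixed points of partition complexes. We need none of these steps, because the map $p$ \emph{out of} the fixed points is strictly natural in both $n$ and $G$.
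\end{Remark}

Hausmann also determines the restriction and transfer maps, and even the rational global homotopy type of $Sp^n$. Our argument proves these stronger statements as well (Theorems \ref{thm:mackey}, \ref{thm:geom} and \ref{thm:strong}). As in \cite{Hau18}, we work with geometric fixed points and return to $\pi_*^G$ through a general theorem of Schwede (Proposition \ref{prop:tau}). Apart from this and the foundations of global homotopy theory, only textbook algebraic topology is used.

\begin{Remark}
The work closest to our approach is that of Sankar \cite[Proposition 19]{San19}, who filters the geometric fixed points of $Sp^n_G$ integrally by orbit type. The layer belonging to $H$ is the smash product of $Sp^{\lfloor n/[G:H]\rfloor}$ with a space that he describes by a subgroup complex. This already exhibits the role of small orbits. The theorems above also require the attaching maps between the layers and their naturality, which is what $p$ provides. Our other two tools are standard. Reducing the study of a functor in the stable range to wedges of spheres by simplicial methods goes back to Dold--Puppe \cite{DP61} and Segal \cite{Seg74}. Replacing a union of fixed point spaces by a homotopy colimit occurs, in this setting, in \cite[Section 3.5]{Hau18} and in Kriz \cite[Section 2]{Kri20}.
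\end{Remark}

As for the \textbf{organization}, Section \ref{sec:global} contains the definitions and the global forms of the theorem, Section \ref{sec:proof} the proof, and Section \ref{sec:examples} two illustrations.

\section{Rational global homotopy} \label{sec:global}

This section sets up the statements, following \cite[Section 2]{Hau18} and Schwede's book \cite{Sch18}. Throughout, groups are finite, $1\leq n\leq \infty$, and homology has rational coefficients. We write $\cC_*$ and $\wC_*$ for normalized rational chains and their reduced version. Taking coinvariants is exact over $\Q$, so for a group $\Gamma$ acting on a based simplicial set $A$ we have
\begin{equation} \label{eq:orbits} \wH_*(A/\Gamma)\cong \wH_*(A)_{\Gamma}. \end{equation}

\subsection{Categorical homotopy groups}
We regard $Sp^n$ as the orthogonal spectrum $V\mapsto Sp^n(S^V)$. Its values on $G$-representations form $Sp^n_G$. The equivariant homotopy groups $\pi_*^G(E)$ of an orthogonal spectrum $E$ make up a graded \emph{global functor} $\upi_*(E)$. A global functor has functorial restrictions along all homomorphisms and transitive transfers along inclusions. Inner automorphisms act trivially, transfers commute with restrictions along surjections, and the double coset formula holds \cite[Section 4.2]{Sch18}.

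The complexes $\cC L_n(G)=\cC_*(L(G)_n)_G$ have the same structure. This is easiest to see after identifying coinvariants with invariants by averaging. Taking preimages under a homomorphism $\psi:G\to K$ does not increase indices, and so defines a simplicial map $\psi^{-1}:L(K)_n\to L(G)_n$. On invariant chains we put
\[ \psi^*(x)=\psi^{-1}(x)\qquad\text{and}\qquad \tr_H^G(x)=\sum_{gH\in G/H}g\cdot x. \]
The double coset formula follows by sorting the sum $\res^G_K\tr_H^G(x)=\sum_{gH}K\cap (g\cdot x)$ by the $K$-orbits of $G/H$, and the other axioms are immediate. So $\cC L_n$ is a complex of global functors. On the class of $\sigma=(H_0\leq\dots\leq H_m)$ in the coinvariants, the operations read
\[ \psi^*[\sigma]=\frac{1}{|K|}\sum_{k\in K}[\psi^{-1}(k\sigma k^{-1})]\qquad\text{and}\qquad \tr_H^G[\sigma]=[G:H]\cdot[\sigma]. \]
These agree with the operations of \cite[Section 2.2]{Hau18}, since the summands are constant on each double coset $\psi(G)kH_0$, which has $|H_0|\cdot[G:\psi^{-1}(kH_0k^{-1})]$ elements.

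\begin{Theorem}[{\cite[Theorem 2.4]{Hau18}}] \label{thm:mackey}
The graded global functors $\upi_*(Sp^n)\otimes\Q$ and $H_*(\cC L_n)$ are isomorphic.
\end{Theorem}

Evaluation at $G$ gives Theorem \ref{thm:intro}.

\subsection{Geometric homotopy groups}
Let $\Epi$ be the category of finite groups and surjections, and $\Out$ its quotient by conjugation. Let $\rho_G$ be the regular representation, with orthonormal basis $G$. The geometric fixed points of an orthogonal spectrum $E$ are the orthogonal spectrum
\[ \Phi^G(E)(V)=E(V\otimes\rho_G)^G. \]
Its structure maps use the isometry $V\cong (V\otimes \rho_G)^G$ given by the unit vector $u_G=|G|^{-1/2}\sum_{g\in G}g$. A surjection $\psi:G\to K$ induces a $G$-equivariant isometric embedding
\[ i_\psi:\psi^*\rho_K\to\rho_G,\qquad k\mapsto |\ker\psi|^{-1/2}\sum_{\psi(g)=k}g, \]
which takes $u_K$ to $u_G$. These embeddings make $G\mapsto\Phi^G(E)$ a functor on $\Epi^{op}$. The homotopy groups $\Phi^G_*(E)=\pi_*(\Phi^G(E))$ factor through $\Out^{op}$, that is, they form a graded $\Out^{op}$-module $\Phi_*(E)$.

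A global functor $F$ also has an associated $\Out^{op}$-module $\tau(F)$, whose value at $G$ is $F(G)$ modulo the transfers from proper subgroups.

\begin{Prop}[{Schwede \cite[Theorem 4.5.35, Corollary 4.5.37]{Sch18}}] \label{prop:tau}
The functor $\tau$ is an equivalence from rational global functors to rational $\Out^{op}$-modules, and there is an isomorphism $\tau(\upi_*(E)\otimes\Q)\cong\Phi_*(E)\otimes\Q$, natural in the orthogonal spectrum $E$.
\end{Prop}

Let $\wL(G)_n$ be the based simplicial set obtained from $(L(G)_n)_+$ by collapsing all chains with $H_m\neq G$ to the basepoint. These chains span the proper transfers in $\cC L_n(G)$. Hence $\tau(\cC L_n)$ is the complex $\cC\wL_n$ of $\Out^{op}$-modules given by
\[ \cC\wL_n(G)=\wC_*(\wL(G)_n/G), \]
on which surjections act by taking preimages. An equivalence of abelian categories is exact and fully faithful, so Theorem \ref{thm:mackey} is equivalent to:

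\begin{Theorem}[{\cite[Theorem 2.9]{Hau18}}] \label{thm:geom}
The graded $\Out^{op}$-modules $\Phi_*(Sp^n)\otimes\Q$ and $H_*(\cC\wL_n)$ are isomorphic.
\end{Theorem}

\subsection{Global chain complexes}
The rational chains of an orthogonal spectrum $E$ are
\[ c(E)=\colim_k\ \wC_*(E(\R^k))[-k], \]
where the maps in the colimit are the shuffle product with a fundamental cycle of $S^1$, followed by the structure map. Since rational stable homotopy is rational homology, we have natural isomorphisms
\begin{equation} \label{eq:serre} H_j(c(E))\cong\colim_k\ \wH_{j+k}(E(\R^k))\cong\pi_j(E)\otimes\Q. \end{equation}
For a based simplicial set $A$, the natural map $\wC_*(A)\to c(\Sigma^\infty|A|)$ is a quasi-isomorphism, by the suspension isomorphism. The algebraic model of $E$ used in \cite{Hau18}, which is due to Wimmer \cite{Wim17}, is the complex of $\Out^{op}$-modules
\[ T(E)(G)=c(\Phi^G(E))_{\Inn(G)}. \]
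We need only its definition. The strongest form of the theorem reads:

\begin{Theorem}[{\cite[Theorem 2.10]{Hau18}}] \label{thm:strong}
The complexes of $\Out^{op}$-modules $T(Sp^n)$ and $\cC\wL_n$ are connected by a zig-zag of quasi-isomorphisms that is compatible with increasing $n$.
\end{Theorem}

\section{Proof of the equivalence} \label{sec:proof}

All of the above follows from one statement about spectra.

\begin{Theorem} \label{thm:spectra}
There is a zig-zag of rational stable equivalences between $\Phi^G(Sp^n)$ and $\Sigma^\infty|\wL(G)_n/G|$ that is strictly natural in $G\in\Epi^{op}$ and in $n$.
\end{Theorem}

Indeed, taking rational homotopy groups gives Theorem \ref{thm:geom}, and hence Theorems \ref{thm:mackey} and \ref{thm:intro}. Applying $c$ gives a natural zig-zag of quasi-isomorphisms between $c(\Phi^G(Sp^n))$ and $\cC\wL_n(G)$. Passage to $\Inn(G)$-coinvariants is exact and does not change $\cC\wL_n(G)$, so we obtain Theorem \ref{thm:strong}.

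\subsection{Definition}
Let $X$ be a based $G$-space. In all our applications it is the realization of a finite based simplicial $G$-set. We define three maps
\begin{equation} \label{eq:zigzag}
Sp^n(X)^G\xrightarrow{\ p\ }Sp^n(X_{(n)}/G)\xleftarrow{\ e\ }B_n(X)/G\xrightarrow{\ r\ }X^G\wedge|\wL(G)_n/G|.
\end{equation}
Here
\[ X_{(n)}=\bigcup_{[G:H]\leq n}X^H \]
is the space of points whose orbit has at most $n$ elements, and
\[ B_n(X)=\bigcup_{\substack{\sigma=(H_0<\dots<H_m)\\ [G:H_0]\leq n}}X^{H_m}\wedge|\sigma|_+\ \subseteq\ X\wedge|L(G)_n|_+, \]
where $|\sigma|$ denotes the closed simplex and $G$ acts diagonally. So $B_n(X)$ is the usual based homotopy colimit of the spaces $X^H$ that cover $X_{(n)}$.

\begin{itemize}
\item If a point occurs in a $G$-fixed sum of at most $n$ points, then so does its whole orbit, and hence it lies in $X_{(n)}$. We set $p(x_1+\dots+x_a)=[x_1]+\dots+[x_a]$.
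\item The map $e$ is the projection $B_n(X)/G\to X_{(n)}/G$, $[x\wedge t]\mapsto[x]$, followed by the inclusion $\iota:X_{(n)}/G\to Sp^n(X_{(n)}/G)$.
\item The quotient map $X\wedge|L(G)_n|_+\to X\wedge|\wL(G)_n|$ sends the pieces of $B_n(X)$ with $H_m\neq G$ to the basepoint, and the others into $X^G\wedge|\wL(G)_n|$. The map $r$ is the induced map on $G$-orbits.
\end{itemize}

These constructions are built from colimits and finite limits. So they make equal sense for based simplicial $G$-sets, and they commute with geometric realization. In particular, all filtrations below are by subcomplexes, and \eqref{eq:orbits} applies to all orbit spaces that occur.

\subsection{Naturality} \label{sec:natural}
The maps \eqref{eq:zigzag} commute with the inclusions for increasing $n$. Now let $\psi:G\to K$ be a surjection, $X'$ a based $K$-space and $f:\psi^*X'\to X$ a based $G$-map. Then $\psi^{-1}$ preserves the index of subgroups, and $f$ maps $(X')^H$ into $X^{\psi^{-1}(H)}$. So applying $f$ to points and $\psi^{-1}$ to subgroups maps the diagram \eqref{eq:zigzag} for $(K,X')$ to the one for $(G,X)$. This assignment respects composition, is continuous in $f$, and takes the constant map to the constant map.

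We may therefore insert the spheres $X=S^{V\otimes\rho_G}$, together with their structure maps in $V$ and the maps induced by the $i_\psi$. This turns \eqref{eq:zigzag} into a zig-zag of orthogonal spectra, natural in $G\in\Epi^{op}$ and in $n$. Its left end is $\Phi^G(Sp^n)$ by definition. Its right end is $\Sigma^\infty|\wL(G)_n/G|$, as a functor of $G$, because $(S^{V\otimes\rho_G})^G=S^V$ and $i_\psi(u_K)=u_G$.

It remains to show that $p$, $e$ and $r$ are homology isomorphisms in a stable range. We fix an integer $k\geq2$, and let $G$ act trivially on $S^k$.

\subsection{Wedges of spheres}

\begin{Lemma} \label{lem:wedge}
Let $X=S^k\wedge Y$ for a finite based $G$-set $Y$. Then $\iota$, $p$ and $e$ induce isomorphisms on homology in degrees less than $2k$.
\end{Lemma}

\begin{proof}
Let $O_1,\dots,O_l$ be those orbits of $Y-\{*\}$ that have at most $n$ elements, and put $n_i=|O_i|$. Then $W=X_{(n)}/G$ is a wedge of $k$-spheres $S_1,\dots,S_l$. We define
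\[ s:W\to Sp^n(X)^G,\qquad s(w)=\sum_{y\in O_i}w\wedge y\quad\text{for } w\in S_i=S^k. \]
Multiplicities in a $G$-fixed sum are constant on orbits. So every element of $Sp^n(X)^G$ can be written as $s(w_1)+\dots+s(w_a)$ with non-basepoints $w_1,\dots,w_a\in W$, uniquely up to order. Let $F_a$ be the subspace of sums with at most $a$ such terms. Then $s$ identifies $W$ with $F_1$. Counting how many terms come from each $S_i$ gives
\[ F_a/F_{a-1}\cong\bigvee_{\substack{a_1+\dots+a_l=a\\ a_1n_1+\dots+a_ln_l\leq n}}(S^k)^{\wedge a}/(\Sigma_{a_1}\times\dots\times\Sigma_{a_l}). \]
By \eqref{eq:orbits}, the reduced homology of this space is concentrated in degree $ak$. Hence the pair $(Sp^n(X)^G,F_1)$ has no homology below degree $2k$. Since also $H_{2k-1}(W)=0$, the map $s_*$ is an isomorphism below degree $2k$. The same holds for $\iota:W\to Sp^n(W)$, which is the map $s$ for the trivial group and the based set $Y_{(n)}/G$.

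The restriction of $p\circ s$ to $S_i$ sends $w$ to the $n_i$-fold sum $w+\dots+w$. So it is the composite
\[ S_i\xrightarrow{\ \Delta\ }S_i^{\times n_i}\xrightarrow{\ +\ }Sp^n(W). \]
In $H_k(S_i^{\times n_i})$ the class of the diagonal is the sum of the classes of the $n_i$ axes, and on each axis the second map is $\iota$. Therefore
\[ p_*s_*[S_i]=n_i\cdot\iota_*[S_i]. \]
The classes $s_*[S_i]$ and $\iota_*[S_i]$ are bases of the reduced homology of the source and the target of $p$ below degree $2k$. This proves the claim for $p$.

Finally, for $y\in Y-\{*\}$ let $P_y$ be the poset of those subgroups of the stabilizer $G_y$ that have index at most $n$ in $G$. Then $B_n(X)=\bigvee_y S^k\wedge|P_y|_+$, and $P_y$ is empty unless $y$ lies in some $O_i$. Choosing points $y_i\in O_i$, we get
\[ B_n(X)/G\cong\bigvee_{i=1}^l S_i\wedge(|P_{y_i}|/G_{y_i})_+. \]
The poset $P_{y_i}$ has the largest element $G_{y_i}$, and the linear contraction of $|P_{y_i}|$ onto this vertex is $G_{y_i}$-equivariant. So the projection $B_n(X)/G\to W$ is a homotopy equivalence, and the claim for $e$ follows from that for $\iota$.
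\end{proof}

\begin{Prop} \label{prop:range}
Let $X=S^k\wedge|Y|$ for a finite based simplicial $G$-set $Y$. Then $\iota$, $p$ and $e$ induce isomorphisms on homology in degrees less than $2k-1$.
\end{Prop}

\begin{proof}
We work with simplicial sets, taking $S^k=\Delta^k/\partial\Delta^k$. Let $D(X)$ be the source or the target of one of the three maps. The $q$-simplices of $D(X)$ are constructed functorially from the based $G$-set of $q$-simplices of $X$. Hence $D(S^k\wedge Y)$ is the diagonal of the bisimplicial set $[q]\mapsto D(S^k\wedge Y_q)$. By the Eilenberg--Zilber theorem \cite[Theorem 8.5.1]{Wei94}, its homology is naturally that of the double complex with columns $\cC_*(D(S^k\wedge Y_q))$, $q\geq0$. By Lemma \ref{lem:wedge}, the mapping cone of our map is exact below degree $2k$ in every column. So its total complex is exact below degree $2k$ as well, and the long exact sequence gives the claim.
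\end{proof}

\subsection{Representation spheres}
Let $X=S^{k\cdot\rho_G}=S^k\wedge S^U$, where $U$ is the orthogonal complement of the fixed vectors in $k\cdot\rho_G$. This space has the form required in Proposition \ref{prop:range}. Indeed, $S^U$ is $G$-homeomorphic to the boundary of a $G$-invariant convex polytope in $U\oplus\R$ that has the basepoint $(0,1)$ as a vertex, and we can take $Y$ to be the nerve of its poset of proper faces.

\begin{Lemma} \label{lem:collapse}
For $X=S^{k\cdot\rho_G}$, the map $r$ induces an isomorphism on homology in degrees less than $2k$.
\end{Lemma}

\begin{proof}
Let $B'\subseteq B_n(X)$ be the union of the basepoint and the pieces $X^{H_m}\wedge|\sigma|_+$ with $H_m\neq G$. The points outside $B'$ are the $x\wedge t$ with $x\in X^G-\{*\}$ and $t$ in the interior of a simplex of $L(G)_n$ that ends in $G$. So $r$ is the quotient map that collapses $B'/G$.

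We filter $B'$ by the dimension $m$ of $\sigma$. The subquotients are wedges of the spheres $X^{H_m}\wedge S^m$, of dimension
\[ k\cdot[G:H_m]+m\geq2k. \]
So $B'$ has no reduced homology below degree $2k$. By \eqref{eq:orbits} neither has $B'/G$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spectra}]
Consider the zig-zag of orthogonal spectra from Section \ref{sec:natural}. By Proposition \ref{prop:range} and Lemma \ref{lem:collapse}, its three maps induce isomorphisms on $\wH_{j+k}$ in level $\R^k$ whenever $k\geq\max(2,j+2)$. By \eqref{eq:serre}, they induce isomorphisms on $\pi_j\otimes\Q$ for all $j\in\Z$.
\end{proof}

\section{Examples} \label{sec:examples}

By Proposition \ref{prop:range}, the group $\Phi^G_j(Sp^n)\otimes\Q$ is $\wH_{j+k}(X_{(n)}/G)$ for $X=S^{k\cdot\rho_G}$ and large $k$. In small cases one can compare this with the lattice by hand.

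\begin{Example}[Cyclic group $C_2$]
For $n=1$ we have $X_{(1)}/C_2=S^k$ and $\wL(C_2)_1=S^0$. For $n\geq2$ all orbits are small, and $X/C_2\cong\Sigma^{k+1}\R P^{k-1}$ has no reduced rational homology below degree $2k$. Accordingly, $\wL(C_2)_n$ is an interval.
\end{Example}

\begin{Example}[Symmetric group $\Sigma_3$]
The space $X_{(3)}$ is the union of $X^{A_3}=S^{2k}$ and the three conjugates of $X^{\Sigma_2}=S^{3k}$, any two of which meet in $X^{\Sigma_3}=S^k$. So
\[ X_{(3)}/\Sigma_3\cong(S^{2k}/C_2)\cup_{S^k}S^{3k}. \]
By the Mayer--Vietoris sequence, its reduced homology below degree $2k$ is one copy of $\Q$ in degree $k+1$. On the other side, $\wL(\Sigma_3)_3/\Sigma_3$ is the circle formed by the two edges $A_3<\Sigma_3$ and $\Sigma_2<\Sigma_3$.
\end{Example}

\end{document}
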